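\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ptime}{\ensuremath{\mathsf{P}}}
\newcommand{\PPAD}{\ensuremath{\mathsf{PPAD}}}
\newcommand{\CLS}{\ensuremath{\mathsf{CLS}}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\vol}{vol}

\title{On Learning Nash Equilibria in Closed Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{titlepage}
\maketitle

\begin{abstract}
\noindent
Is there a simple rule of motion, the same for all games, that takes the players to a Nash equilibrium? Biggar, Papadimitriou and Piliouras conjectured that no Nash-convergent dynamic can even be evaluated in polynomial time unless $\Ptime=\PPAD$. Wang has since obtained such dynamics by building a computation of equilibria into the update rule of each rational game. This leaves open whether anything resembling a classical game dynamic can succeed. We show that a single formula does, at the price of a null set of starting points. Let $R$ be the replicator vector field, $J$ its Jacobian, and $r$ the largest regret of any player, and consider
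\[
\dot x=\Big(\int_0^1\adj(rI-sJ)\,ds\Big)R .
\]
We prove that \emph{in every finite game, almost every trajectory of this dynamic converges to a Nash equilibrium.} The number of players is arbitrary, the payoffs are real, and the game may be degenerate. The dynamic has no memory and no parameters, is locally Lipschitz in payoffs and strategies, ignores the names of strategies, and is evaluated in strongly polynomial time. A discrete-time version converges as well. In generic games the equilibria reached with positive probability are exactly those of index $+1$, and they are exponentially stable. The proof uses no Lyapunov function. Instead we show that, after a change of speed, the vector field has divergence exactly $1$, so that volume grows until it is absorbed by the equilibria. The same formula finds Markov perfect equilibria of discounted stochastic games, and yields an autonomous price adjustment process that approaches equilibrium from almost every initial price in every smooth exchange economy.
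\end{abstract}
\end{titlepage}

\section{Introduction}

Nash's theorem \cite{nash} guarantees that every finite game has an equilibrium, but it does not say how play could arrive at one. Complexity theory has made the omission more pressing: finding an equilibrium is \PPAD-complete, even with two players \cite{dgp,cdt}. One may still hope that equilibrium is the end point of a process of adjustment, possibly a slow one, each step of which is easy. Many such processes have been written down, among them the replicator, Brown--von Neumann--Nash and best-response dynamics. Each is a short formula in the payoffs and the current strategies, and each cycles in some games \cite{hs,sandholm}.

Several theorems explain these failures. Hart and Mas-Colell \cite{hm03} showed that a smooth memoryless dynamic cannot always converge if it is \emph{uncoupled}, meaning that each player ignores the payoffs of the others. Hofbauer and Swinkels showed that it cannot if it depends continuously on the game and always moves toward higher payoffs \cite[Section 8.6]{hs}. Milionis, Papadimitriou, Piliouras and Spendlove \cite{mpps} found a degenerate game in which no dynamic at all converges to the Nash set in a certain strong sense. Biggar, Papadimitriou and Piliouras \cite{bpp} then asked what remains possible when coupling is allowed and convergence has its ordinary meaning. Heading straight for a fixed equilibrium works, but one must know the equilibrium. They therefore required the dynamic to be \emph{locally tractable}, that is, computable in polynomial time at each profile. They proved that such a dynamic cannot have a tractable Lyapunov function unless $\PPAD=\CLS$, and conjectured that it cannot exist unless $\Ptime=\PPAD$.

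Wang \cite{wang} recently showed that locally tractable dynamics converging from every starting point do exist. For a rational bimatrix game he compiles a piecewise-affine map that uses some of the probabilities as the registers of a machine searching for an equilibrium. With more players he adds an auxiliary coordinate, or else charges the cost of computing an equilibrium to the precision or the length of the query. These constructions answer the question as posed. They do so by encoding an algorithm, and they are built from the binary description of the game. The older question remains: {\em is there one formula, of the kind that game theorists have always written, that leads to Nash equilibrium in all games?}

We show that there is, provided a set of starting points of measure zero is excused. Let $R(x)$ be the replicator vector field at the mixed profile $x$, let $J(x)$ be its Jacobian, and let $r(x)$ be the most that any player can gain by deviating. The \emph{adjugate replicator dynamic} is
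\begin{equation}\label{eq:dyn}
\dot x=V(x):=M(x)R(x),\qquad M(x):=\int_0^1\adj\big(r(x)I-sJ(x)\big)\,ds ,
\end{equation}
where $\adj$ is the adjugate matrix. The integrand is a polynomial in $s$, so $V$ is a polynomial in the payoffs, the probabilities and $r$. In a $2\times2$ game it is $(r-\frac12\tr J)R+\frac12JR$, a multiple of the replicator field plus a look-ahead term like that of the extragradient method. Our main finding is that {\em in every finite game, almost every trajectory of \eqref{eq:dyn} converges to a Nash equilibrium.} To our knowledge, no closed-form dynamic on the space of mixed profiles was known to do this, even for generic two-player games.

The reason is an identity. If $d$ is the dimension of the space of profiles, then
\begin{equation}\label{eq:div}
\dive\big(V/r^d\big)=1
\end{equation}
away from the equilibria. The field $V/r^d$ has the same trajectories as $V$, and it expands volume at a constant rate. But the space of profiles has finite volume, and no trajectory crosses its boundary. Almost every trajectory must therefore run into the singularities of $V/r^d$, and these lie in the Nash set. In particular, convergence has a witness that is as easy to evaluate as the dynamic itself. The witness is a density, and so the $\PPAD=\CLS$ obstacle of \cite{bpp} does not apply.

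The formula comes from homotopy methods, which follow a curve from a chosen point to an equilibrium \cite{harsanyi75,kly,cmy,gw}. These are not dynamics on the space of profiles, because the direction of motion depends on where the curve began. The same is true of the convergent price adjustment processes of van der Laan and Talman \cite{vdlt} and Kamiya \cite{kamiya}; see \cite{herings} for a survey. Smale's global Newton method \cite{smale} is autonomous, but its guarantee is for starting points on the boundary, and it can fail on an open set of interior ones \cite{keenan}. Procedures that search at random \cite{fy,hm06} are of a different nature again. Our step is to remove the dependence on the starting point by {\em adding up the directions of all homotopy curves through the current profile.}

We borrow three ideas. That positive divergence can replace a Lyapunov function in proofs of almost-everywhere convergence is due to Rantzer \cite{rantzer}. (In game theory, volume expansion has been used for the opposite purpose of proving chaos \cite{cp}.) The identity for adjugates behind \eqref{eq:div} is the one used in analytic proofs of Brouwer's theorem \cite[Section 8.1]{evans}. And averaging many paths into one vector field is the principle of flow matching \cite{lipman}, although there the field depends on time and the paths carry no signs.

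In summary, our contributions are these:
\begin{itemize}[nosep]
\item We give one closed-form, locally tractable dynamic that converges to a Nash equilibrium from almost every starting point in every finite game (Theorem~\ref{thm:main}).
\item We show that in generic games it selects exactly the equilibria of index $+1$ (Theorem~\ref{thm:index}), and that in zero-sum games it reaches regret $\epsilon$ along a path of expected length $O(n\log(2/\epsilon))$, where $n$ is the number of strategies (Theorem~\ref{thm:monotone}).
\item We prove convergence in discrete time as well, for an update that is continuous in the payoffs and computable in strongly polynomial time (Theorem~\ref{thm:discrete}).
\item We derive corresponding results for exchange economies, stochastic games and Brouwer fixed points (Section~\ref{sec:beyond}).
\end{itemize}

\medskip\noindent Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:dynamic} explains the formula. Section~\ref{sec:convergence} proves convergence, and Section~\ref{sec:discrete} transfers it to discrete time. Section~\ref{sec:beyond} treats other equilibrium problems, and the last section discusses what the dynamic does not achieve.

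\section{Preliminaries}\label{sec:prelim}

\subsection*{Games}
A game $G$ has $p$ players. Player $i$ has a finite set $S_i$ of at least two strategies, and a real payoff at each pure profile. We take the sets $S_i$ to be disjoint and write $S=\bigcup_iS_i$, $n=|S|$ and $d=n-p$. The set $X\subset\real^S$ of mixed profiles is a product of simplices of total dimension $d$. Its relative interior is $X^\circ$, and its tangent space is
\[
H=\Big\{\xi\in\real^S:\ \sum_{a\in S_i}\xi_a=0\text{ for all }i\Big\}.
\]
Omitting one strategy of each player leaves $d$ probabilities that serve as coordinates on $X$. Determinants, adjugates and divergences are taken in these $d$ dimensions, and do not depend on the choice of coordinates. We normalize volume so that $\vol X=1$, and $\E$ denotes expectation over a uniformly random starting point $x\in X$. The Euclidean norm is $|\cdot|$.

For $a\in S_i$, let $u_a(x)$ be the expected payoff of strategy $a$ against the other players' mixed strategies. Most of our arguments use only the smoothness of $u$. We therefore call any $C^2$ map $u:X\to\real^S$ a \emph{payoff field}. (Here $C^2$ means on a neighborhood of $X$ in its affine hull.) A payoff field is \emph{rational} if its components are quotients of polynomials whose denominators have no zero on $X$. For $a\in S_i$ define
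\[
r_a(x)=u_a(x)-\sum_{b\in S_i}x_bu_b(x),\qquad r(x)=\max_{a\in S}r_a(x),\qquad R_a(x)=x_ar_a(x).
\]
We call $r$ the \emph{regret} and $R$ the \emph{replicator field}. Since $\sum_{a\in S_i}x_ar_a=0$, we have $r\ge0$ and $R(x)\in H$, so the Jacobian $J(x)=DR(x)$ is a linear map from $H$ to itself. The set of \emph{equilibria} is $Z=\{x\in X:r(x)=0\}$, and $R$ vanishes on it. In a game, $Z$ is the set of Nash equilibria. We write $\Omega=X^\circ\setminus Z$.

An equilibrium $z$ is \emph{regular} if $\det J(z)\ne0$, and its \emph{index} is then the sign of $\det(-J(z))$ \cite{ritzberger}. A game is regular if all its equilibria are. Almost all games are regular \cite{harsanyi73}.

\subsection*{Dynamical Systems}
A continuous-time dynamic is a Lipschitz vector field on $X$ whose trajectories $\phi(x,t)$, $t\ge0$, remain in $X$. A discrete-time dynamic is a continuous map $f:X\to X$, with $\phi(x,t)=f^t(x)$. We use the following standard facts.
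\begin{enumerate}[label=(F\arabic*),nosep]
\item \emph{Piola's identity} \cite[Section 8.1]{evans}. If $Y$ is a $C^2$ map from an open subset of $\real^d$ to $\real^d$, then each column of $\adj DY$ has divergence zero.
\item Locally Lipschitz maps are differentiable almost everywhere, and two of them have the same derivative at almost every point where they agree \cite[Chapter 3]{eg}.
\item \emph{The area formula} \cite[Chapter 3]{eg}. If $U\subset\real^d$ is open, $\Phi:U\to\real^d$ is locally Lipschitz and $g\ge0$ is Borel, then $\int_Ug(\Phi(x))\,|\det D\Phi(x)|\,dx=\int g(y)\,\#\Phi^{-1}(y)\,dy$.
\item \emph{B\'ezout's inequality.} A system of $d$ polynomial equations of degree at most $m$ in $d$ unknowns has at most $m^d$ solutions at which its Jacobian is nonsingular.
\end{enumerate}

\subsection*{Nash Convergence}
\begin{definition}
A dynamic is \emph{Nash-convergent} if $\lim_{t\to\infty}\phi(x,t)$ exists and lies in $Z$ for every $x\in X$. It is \emph{almost Nash-convergent} if this holds for almost every $x\in X$. A family of dynamics, one for each game, is \emph{locally tractable} if its vector field or update can be computed from a rational game and a rational profile in polynomial time.
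\end{definition}

The first and last notions are those of \cite{bpp}. The second is the natural one for dynamics that, like the replicator, never introduce an unused strategy. Such dynamics rest at every pure profile, so some starting points have to be excused.

\section{The Adjugate Replicator Dynamic}\label{sec:dynamic}

We first explain where \eqref{eq:dyn} comes from. Fix a \emph{prior} $y\in X^\circ$ and a number $\lambda\ge0$, and consider the perturbed game in which player $i$ maximizes $\lambda$ times the payoff plus $\sum_{a\in S_i}y_a\log x_a$. The first-order conditions say that $\lambda u_a+y_a/x_a$ is constant on each $S_i$. Averaging with the weights $x_a$ identifies the constant, and the conditions become
\[
y=Y(x,\lambda):=x-\lambda R(x).
\]
At $\lambda=0$ the only solution is $x=y$, and as $\lambda\to\infty$ the solutions approach $Z$. Following them is a variant of Harsanyi's logarithmic tracing procedure \cite{harsanyi75}. Write
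\[
A(x,\lambda)=D_xY(x,\lambda)=I-\lambda J(x).
\]
The solution curve has the oriented tangent $(\dot x,\dot\lambda)=(\adj(A)R,\ \det A)$.

Now suppose that the players are at $x\notin Z$ and have forgotten both $y$ and $\lambda$. Since $Y_a=x_a(1-\lambda r_a)$, the values of $\lambda$ for which $Y(x,\lambda)$ is a possible prior are $0\le\lambda<1/r(x)$. Adding the corresponding directions, and substituting $s=\lambda r(x)$, gives
\begin{equation}\label{eq:W}
W(x):=\int_0^{1/r(x)}\adj\big(A(x,\lambda)\big)R(x)\,d\lambda=\frac{V(x)}{r(x)^d}.
\end{equation}
Thus $V$ is the sum of all tracing directions through $x$, slowed down so as to be bounded near $Z$.

\begin{proposition}\label{prop:tractable}
For finite games, $V$ is computed from the payoffs and the profile by a polynomial-size circuit with gates $+,-,\times,\max$ and rational constants. The circuit depends only on the numbers of strategies, and on rational inputs it runs in polynomial time. The field $V$ is locally Lipschitz in payoffs and profile jointly, and it commutes with every relabeling of players and strategies.
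\end{proposition}

\begin{proof}
The entries of $R$ and $J$ are explicit polynomials in the payoffs and probabilities, and $r$ is a maximum of $n$ such polynomials. The Faddeev--LeVerrier recursion
\[
B_0=I,\qquad B_k=JB_{k-1}-\tfrac1k\tr(JB_{k-1})\,I
\]
gives $\adj(rI-sJ)=\sum_{k=0}^{d-1}r^{d-1-k}s^kB_k$. Hence
\begin{equation}\label{eq:M}
M=\sum_{k=0}^{d-1}\frac{r^{d-1-k}}{k+1}\,B_k .
\end{equation}
The entries of $B_k$ are polynomials of degree $k$ in the entries of $J$, with integer coefficients of total magnitude $d^{O(d)}$. So all intermediate numbers have polynomial length. The Lipschitz property is clear from \eqref{eq:M}. A relabeling is a linear change of coordinates that preserves $r$, transforms $R$ as a vector, and conjugates $J$ and hence $M$.
\end{proof}

\begin{proposition}\label{prop:invariant}
For every payoff field, $V$ is Lipschitz on $X$ and vanishes on $Z$. If $L$ is its Lipschitz constant, then $|V_a(x)|\le2Lx_a$ for all $a$ and $x$. Its trajectories exist for all $t\ge0$, and $X$ and $\Omega$ are forward invariant.
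\end{proposition}

\begin{proof}
The functions $R$, $J$ and $r$ are Lipschitz on $X$, and $R=0$ on $Z$. This gives the first sentence.

Suppose that $x_a=0$. Then $(J\xi)_a=r_a\xi_a$ for all $\xi\in H$, so $J$ preserves the subspace $\{\xi\in H:\xi_a=0\}$. This subspace contains $R(x)$, and $M$ is a polynomial in $J$. Hence $V_a(x)=0$. Any $x\in X$ is within distance $2x_a$ of a profile that does not use $a$, and so $|V_a(x)|\le2Lx_a$.

Extend $V$ to a bounded Lipschitz field on the affine hull of $X$ by composing it with the nearest-point projection onto $X$. While a trajectory is in $X$ it satisfies $x_a(t)\ge e^{-2Lt}x_a(0)$. So $X^\circ$ is forward invariant, and by continuity so is $X$. By uniqueness of solutions, a trajectory that starts outside $Z$ does not reach $Z$ in finite time.
\end{proof}

\section{Convergence Results}\label{sec:convergence}

In this section $\phi$ is the flow of \eqref{eq:dyn}. Our main theorem is the following.

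\begin{theorem}\label{thm:main}
The adjugate replicator dynamic is almost Nash-convergent in every finite game. More precisely:
\begin{enumerate}[label=(\alph*),nosep]
\item For every payoff field, $\E\int_0^\infty r(\phi(x,t))^d\,dt\le1$, and $r(\phi(x,t))\to0$ for almost every $x$.
\item For every rational payoff field, almost every trajectory has finite length and converges to a single equilibrium.
\item In a game with $p$ players, the expected $\ell_1$-length of the trajectory is at most $n(p+2)^d$.
\end{enumerate}
\end{theorem}

The bounds do not depend on the payoffs, however close the game is to being degenerate. By (a), the expected time spent at profiles with regret at least $\epsilon$ is at most $\epsilon^{-d}$. The proof occupies the next three subsections.

\subsection{The Divergence Identity}

\begin{lemma}\label{lem:div}
The field $W=V/r^d$ is locally Lipschitz on $\Omega$, and $\dive W=1$ almost everywhere on $\Omega$.
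\end{lemma}

\begin{proof}
The first claim holds because $r$ is Lipschitz and positive on $\Omega$. For the second, apply (F1) to $Y(\cdot,\lambda)$, and then use Jacobi's formula for the derivative of a determinant:
\begin{equation}\label{eq:conservation}
\dive_x\big(\adj(A)R\big)=\tr\big(\adj(A)J\big)=-\frac{\partial}{\partial\lambda}\det A .
\end{equation}
Fix a strategy $a$. On the open set $\{x\in X^\circ:r_a(x)>0\}$ define
\[
T(x)=\frac1{r_a(x)},\qquad W^a(x)=\int_0^{T(x)}\adj\big(A(x,\lambda)\big)R(x)\,d\lambda .
\]
The field $W^a$ is $C^1$. Differentiate it, using \eqref{eq:conservation} and $\det A(x,0)=1$. With $A_T=A(x,T(x))$, the result is
\[
\dive W^a=1-\det A_T+\nabla T^{\top}\adj(A_T)R=1-\det\big(A_T-R\,\nabla T^{\top}\big),
\]
where the second equality is the formula for the determinant of a rank-one update.

The matrix $A_T-R\,\nabla T^{\top}$ is the Jacobian of the map $x\mapsto x-T(x)R(x)$. The $a$-th component of this map is $x_a-x_ar_a/r_a=0$. So the map takes its values in a hyperplane of the affine hull of $X$, and its Jacobian is singular. Therefore $\dive W^a=1$.

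By \eqref{eq:W}, $W=W^a$ on the set $\{x\in\Omega:r(x)=r_a(x)\}$. These $n$ sets cover $\Omega$, and (F2) completes the proof.
\end{proof}

\subsection{From Volume to Trajectories}

The next lemma bounds sums along a random trajectory by integrals over $X$. It is a quantitative form of Rantzer's argument \cite{rantzer}.

\begin{lemma}\label{lem:occupation}
For every Borel function $g\ge0$ on $\Omega$,
\[
\int_\Omega\int_0^\infty g(\phi(x,t))\,r(\phi(x,t))^d\,dt\,dx\ \le\ \int_\Omega g(x)\,dx .
\]
\end{lemma}

\begin{proof}
Let $\psi_\tau$ be the local flow of $W$ on $\Omega$. Let $\Omega_\tau$ be the open set of points whose $W$-trajectory exists in $\Omega$ throughout $[0,\tau]$. We first claim that
\begin{equation}\label{eq:liouville}
\vol\psi_\tau(C)\ge e^\tau\vol C\qquad\text{for every compact }C\subset\Omega_\tau .
\end{equation}
The trajectories from $C$ up to time $\tau$ fill a compact subset of $\Omega$. Near that set, the mollifications of $W$ are smooth, converge uniformly to $W$, and have divergence exactly $1$ by Lemma~\ref{lem:div}. By Gronwall's inequality their flows converge to $\psi$ uniformly on $C\times[0,\tau]$. By Liouville's formula each of them maps $C$ at time $\tau$ to a set of volume $e^\tau\vol C$. So every neighborhood of the compact set $\psi_\tau(C)$ has at least this volume, which proves \eqref{eq:liouville}.

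For a Borel set $B\subset\Omega$, apply \eqref{eq:liouville} to the compact subsets of $\psi_\tau^{-1}(B)$. This gives $\vol\psi_\tau^{-1}(B)\le e^{-\tau}\vol B$, and therefore
\begin{equation}\label{eq:decay}
\int_{\Omega_\tau}g(\psi_\tau(x))\,dx\le e^{-\tau}\int_\Omega g .
\end{equation}

Now let $x\in\Omega$. By Proposition~\ref{prop:invariant}, $\phi(x,t)\in\Omega$ for all $t\ge 0$. Put $\tau(t)=\int_0^tr(\phi(x,t'))^d\,dt'$. Since $V=r^dW$, we have $x\in\Omega_{\tau(t)}$ and $\phi(x,t)=\psi_{\tau(t)}(x)$. The inner integral in the lemma is thus at most $\int_0^\infty\mathbf 1[x\in\Omega_\tau]\,g(\psi_\tau(x))\,d\tau$. Integrate over $x$, exchange the integrals, and apply \eqref{eq:decay} together with $\int_0^\infty e^{-\tau}d\tau=1$.
\end{proof}

Taking $g=1$ already shows that the regret is small most of the time. Taking $g=\|W\|_1$ turns the inner integral into the length of the trajectory. To obtain convergence to a single point, also when $Z$ is a continuum, it remains to show that $W$ is integrable despite its singularities.

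\subsection{Convergence to a Single Equilibrium}

\begin{lemma}\label{lem:integrable}
For a rational payoff field, $\int_\Omega|W_a|<\infty$ for each $a\in S$. In a game with $p$ players, $\int_\Omega|W_a|\le(p+2)^d$.
\end{lemma}

\begin{proof}
Choose coordinates $x_1,\dots,x_d$ on $X$ with $x_1=x_a$. For the moment, use Lebesgue measure in these coordinates, and let $|X|$ be the measure of $X$. For $c\in(0,1)$ consider the map
\[
\Phi_c(\lambda,x_2,\dots,x_d)=Y\big((c,x_2,\dots,x_d),\lambda\big)
\]
on the open set $U_c$ where $x=(c,x_2,\dots,x_d)\in\Omega$ and $0<\lambda<1/r(x)$. It takes values in $X$, because $Y_b=x_b(1-\lambda r_b)>0$ for all $b\in S$. Its Jacobian is $A$ with the first column replaced by $-R$. By Cramer's rule,
\[
|\det D\Phi_c|=\big|(\adj(A)R)_1\big| .
\]

In a game with $p$ players, $r_b$ has degree at most $p$, so the components of $\Phi_c$ have degree at most $p+2$. By (F4), each $y$ has at most $\beta=(p+2)^d$ preimages at which $D\Phi_c$ is nonsingular. For a rational payoff field, multiply the equations $\Phi_c=y$ by a common denominator. Nonsingular solutions remain nonsingular, so (F4) again gives a finite bound $\beta$ that is independent of $c$ and $y$.

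Apply (F3) on the open subset of $U_c$ where $D\Phi_c$ is nonsingular. This gives $\int_{U_c}|\det D\Phi_c|\le\beta|X|$. By \eqref{eq:W} and Fubini's theorem,
\[
\int_\Omega|W_a|\,dx\ \le\ \int_0^1\int_{U_c}|\det D\Phi_c|\,dc\ \le\ \beta|X| .
\]
Dividing by $|X|$ restores our normalization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Points of $Z$ are at rest and the boundary of $X$ is a null set, so only starting points in $\Omega$ matter. Lemma~\ref{lem:occupation} with $g=1$ gives the inequality in (a). Hence, for almost every $x$, the function $t\mapsto r(\phi(x,t))^d$ is integrable. It is also nonnegative and Lipschitz, so it tends to $0$.

Next take $g=\|W\|_1$, so that $g\,r^d=\|V\|_1$ is the speed. Lemmas~\ref{lem:occupation} and~\ref{lem:integrable} show that the expected length of the trajectory is finite, and give the bound in (c). A trajectory of finite length converges, and by (a) its limit lies in $Z$ for almost every $x$. This proves (b).
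\end{proof}

\subsection{Which Equilibria Are Learned}

Following a proposal of Myerson, Hofbauer \cite{hofbauer} argued that the equilibria that can be sustained by learning are those of index $+1$. This condition is necessary for stability under a broad class of dynamics \cite{dr}. Conversely, Du \cite{du} shows that in a generic symmetric two-player game each such equilibrium is stable for a payoff-improving dynamic designed for it. Our dynamic, which is not payoff-improving, stabilizes all of them at once.

\begin{theorem}\label{thm:index}
A regular equilibrium of index $+1$ is exponentially stable under \eqref{eq:dyn}. A regular equilibrium of index $-1$ is the limit of no trajectory other than itself. In a regular game, the basins of the equilibria of index $+1$ are nonempty and open in $X$, and their union has full measure.
\end{theorem}

\begin{proof}
Let $z$ be a regular equilibrium, and put $\kappa=\det(-J(z))$. Since $r(z)=0$, we have $M(z)=\frac1d\adj(-J(z))$, and so $M(z)J(z)=-\frac\kappa dI$. As $M$ is Lipschitz and $R(z)=0$,
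\begin{equation}\label{eq:local}
V(x)=-\frac\kappa d\,(x-z)+O(|x-z|^2).
\end{equation}
Along trajectories, therefore, $\frac{d}{dt}|x-z|^2=-\frac{2\kappa}d|x-z|^2+O(|x-z|^3)$. If $\kappa>0$, the distance to $z$ decays exponentially in a neighborhood of $z$, and the basin of $z$ is open. If $\kappa<0$, the distance increases in a punctured neighborhood, and no other trajectory reaches $z$ in finite time. In a regular game the equilibria are isolated zeros of $R$, hence finite in number, and the last claim follows from Theorem~\ref{thm:main}.
\end{proof}

\subsection{Zero-Sum Games}

The general bound on the length of a trajectory is exponential in the number of strategies. For zero-sum games, where equilibria are easy to compute, there is a polynomial one. Call a game \emph{monotone} if $\xi\cdot Du(x)\xi\le0$ for all $x\in X$ and $\xi\in H$. Two-player constant-sum games satisfy this with equality.

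\begin{theorem}\label{thm:monotone}
Consider a monotone game with payoffs in $[0,1]$, and let $0<\epsilon\le1$. The expected Euclidean length of the part of the trajectory on which $r\ge\epsilon$ is at most $2n\sqrt p\,\big(1+\ln(2/\epsilon)\big)$.
\end{theorem}

\begin{proof}
Write $\zeta=\adj(A)R$, and let $U_\lambda=\{x\in\Omega:\lambda r(x)<1\}$. By Lemma~\ref{lem:occupation} with $g=|W|\cdot\mathbf 1[r\ge\epsilon]$, and by \eqref{eq:W}, the expected length is at most $\int_0^{1/\epsilon}\int_{U_\lambda}|\zeta|\,dx\,d\lambda$.

Fix $\lambda>0$ and $x\in U_\lambda$. Put $y=Y(x,\lambda)\in X^\circ$ and $\nu^2=\sum_ay_a\zeta_a^2/x_a^2$. The $a$-th component of the identity $A\zeta=(\det A)R$ reads
\[
\frac{y_a}{x_a}\zeta_a-\lambda x_a\,Dr_a\zeta=(\det A)\,x_ar_a .
\]
Multiply by $\zeta_a/x_a$ and sum over $a$. Since $\zeta\in H$, we have $\sum_a\zeta_aDr_a\zeta=\zeta\cdot Du\,\zeta\le0$. Hence $\nu^2\le|\det A|\cdot|\sum_ar_a\zeta_a|$.

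We bound the last sum in two ways, each time using $\sum_ay_a|\zeta_a|/x_a\le\sqrt p\,\nu$, which follows from the Cauchy--Schwarz inequality. First, $r_a=(1-y_a/x_a)/\lambda$ and $\sum_a\zeta_a=0$, so the sum is at most $\sqrt p\,\nu/\lambda$ in absolute value. Second, if $\lambda\le\frac12$ then $|r_a|\le1\le2y_a/x_a$, so it is at most $2\sqrt p\,\nu$. With $y_{\min}=\min_ay_a$, it follows that
\[
|\zeta|\le\frac\nu{\sqrt{y_{\min}}}\le\sqrt p\,\min(2,1/\lambda)\,\frac{|\det A|}{\sqrt{y_{\min}}}.
\]

Next, $Y(\cdot,\lambda)$ is injective on $U_\lambda$. If $x$ and $x'$ have the same image $y$, then the vectors $(\lambda u_a(x)+y_a/x_a)_a$ and $(\lambda u_a(x')+y_a/x'_a)_a$ are both orthogonal to $x-x'$. Subtracting gives
\[
\lambda\,(x-x')\cdot\big(u(x)-u(x')\big)=\sum_a\frac{y_a(x_a-x_a')^2}{x_ax_a'} .
\]
The left side is at most $0$ by monotonicity, so $x=x'$.

By (F3), then, $\int_{U_\lambda}|\zeta|\le\sqrt p\,\min(2,1/\lambda)\int_Xy_{\min}^{-1/2}dy$. A uniform $y\in X$ has $\Pr[y_{\min}\le s]\le n^2s$, so the last integral is at most $\int_0^\infty\min(1,n^2/v^2)\,dv=2n$. Finally, $\int_0^{1/\epsilon}\min(2,1/\lambda)\,d\lambda=1+\ln(2/\epsilon)$.
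\end{proof}

\section{Discrete Time and the Impossibility Conjecture}\label{sec:discrete}

Biggar, Papadimitriou and Piliouras work mainly in discrete time. Discretization can destroy a property that holds only almost everywhere, so a separate proof is needed. We take Euler steps whose size shrinks with the regret, quickly enough that the expansion of volume dominates the error.

In this section $G$ is a finite game with payoffs in $[0,1]$, so that $0\le r\le1$. Let
\[
Q(x)=\sum_{a\in S}\max(r_a(x),0)^2,\qquad\eta(x)=c\,Q(x)^{d+1},
\]
where $c=n^{-7Cn}$ and $C$ is an absolute integer constant fixed in the proof. Define
\begin{equation}\label{eq:f}
f(x)=x+\eta(x)W(x)\quad\text{for }x\in X\setminus Z,\qquad f(x)=x\quad\text{for }x\in Z .
\end{equation}

\begin{theorem}\label{thm:discrete}
The map $f$ takes $X$ to itself and is jointly continuous in the payoffs and the profile. It is computed with polynomially many arithmetic operations and comparisons, and in polynomial time on rational inputs. It is almost Nash-convergent in every game.
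\end{theorem}

\begin{proof}
The claims about computation follow from Proposition~\ref{prop:tractable}. The rest of the proof has four steps.

\medskip\noindent\emph{Step 1: estimates.} On $X$, each $r_a$ and each of its partial derivatives in the probabilities is a difference of two numbers in $[0,1]$. So $R$, $J$, $r$ and their Lipschitz constants are at most $n^{O(1)}$. Expanding the adjugate shows that $V$ and its Lipschitz constant are at most $n^{O(n)}$. Moreover $r^2\le Q\le nr^2$, $|\nabla Q|\le n^{O(1)}r$, and $\nabla Q$ is $n^{O(1)}$-Lipschitz.

In view of this and Proposition~\ref{prop:invariant}, we can fix $C$ so that $K=n^{Cn}$ is at least $16n$, the regret $r$ is $K$-Lipschitz, and the following hold on $X\setminus Z$:
\begin{gather*}
|W|\le Kr^{-d},\qquad|W_a|\le Kx_ar^{-d},\qquad\|DW\|\le Kr^{-d-1},\\
c\,r^{2d+2}\le\eta\le cKr^{2d+2},\qquad|\nabla\log\eta|\le Kr^{-1},\qquad\|D\nabla\log\eta\|\le Kr^{-2}.
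\end{gather*}
The two bounds on operator norms hold almost everywhere, and so bound the local Lipschitz constants of $W$ and $\nabla\log\eta$. Note that $c=K^{-7}$.

\medskip\noindent\emph{Step 2: $f$ is an injective self-map.} Let $h(x)=f(x)-x\in H$. By Step 1, $|h_a|\le x_a/2$ and $|h|\le r/(2K)$. The first bound shows that $f$ preserves $X$ and $X^\circ$. The second shows that $f$ is jointly continuous where $r=0$, and elsewhere this is clear. Almost everywhere on $\Omega$,
\[
Dh=\eta\,\big(DW+W\,\nabla\log\eta^{\top}\big),\qquad\|Dh\|\le2K^2\eta\,r^{-d-1}\le\tfrac12 .
\]
Since $h$ is continuous and vanishes on $Z$, it is $\frac12$-Lipschitz on the convex set $X$. Hence $f$ is injective. As $f$ fixes $Z$ pointwise, $f(\Omega)\subset\Omega$.

\medskip\noindent\emph{Step 3: $f$ expands the measure $dx/\eta$.} We have $|\log(1+\mu)-\mu|\le|\mu|^2$ for complex $|\mu|\le\frac12$. Apply this to the eigenvalues of $Dh$ and use Lemma~\ref{lem:div}. For almost every $x\in\Omega$,
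\[
\log\det Df\ \ge\ \tr Dh-d\,\|Dh\|^2\ \ge\ \eta+\eta\,W\cdot\nabla\log\eta-4dK^4\eta^2r^{-2d-2}.
\]
On the segment from $x$ to $f(x)$ the regret is at least $r(x)/2$, because $|h|\le r/(2K)$. Taylor's theorem therefore gives
\[
\log\frac{\eta(f(x))}{\eta(x)}\ \le\ h\cdot\nabla\log\eta+2Kr^{-2}|h|^2\ \le\ \eta\,W\cdot\nabla\log\eta+2K^3\eta^2r^{-2d-2}.
\]
Subtract the second inequality from the first. The terms containing $\nabla\log\eta$ cancel. Since $\eta r^{-2d-2}\le K^{-6}$, the two error terms add up to at most $6dK^{-2}\eta\le\eta/2$. Using $e^{\eta/2}\ge1+\eta/2$, we obtain
\begin{equation}\label{eq:expand}
\frac{\det Df(x)}{\eta(f(x))}\ \ge\ \frac1{\eta(x)}+\frac12 .
\end{equation}

\medskip\noindent\emph{Step 4: convergence.} Let $g\ge0$ be Borel with $\int_\Omega g/\eta<\infty$. By \eqref{eq:expand}, (F3) and injectivity,
\[
\int_\Omega\frac{g\circ f}\eta+\frac12\int_\Omega g\circ f\ \le\ \int_\Omega\frac g\eta .
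\]
Apply this to $g,\ g\circ f,\ g\circ f^2,\dots$ and telescope:
\begin{equation}\label{eq:telescope}
\int_\Omega\sum_{t\ge1}g(f^t(x))\,dx\ \le\ 2\int_\Omega\frac g\eta .
\end{equation}
With $g=\eta$ the right side is at most $2$. So for almost every $x$ we have $\eta(f^t(x))\to0$, and hence $r(f^t(x))\to0$. With $g=\|h\|_1$ the right side is $2\int_\Omega\|W\|_1$, which is finite by Lemma~\ref{lem:integrable}. So for almost every $x$ the steps $f^{t+1}(x)-f^t(x)$ are absolutely summable. The orbit then converges, and its limit has regret $0$.
\end{proof}

\paragraph{Remark.} Inequality \eqref{eq:telescope} with $g=\eta$ also bounds the expected number of steps with regret at least $\epsilon$ by $(n/\epsilon)^{O(n)}$, for $0<\epsilon\le1$. Theorem~\ref{thm:index} carries over, with asymptotic stability in place of exponential stability. Indeed, near a regular equilibrium $z$ the step is $\mu(x)V(x)$, where $\mu>0$ off $z$ and $\mu\to0$ at $z$. By \eqref{eq:local}, one step changes $|x-z|^2$ by $\mu(x)\,|x-z|^2\,(-2\kappa/d+o(1))$, and by injectivity no other orbit lands on $z$.

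\medskip
Theorems~\ref{thm:main} and~\ref{thm:discrete} make no complexity assumption. Thus, once a null set of starting points is excused, the Impossibility Conjecture of \cite{bpp} fails unless $\Ptime=\PPAD$, in both continuous and discrete time. It fails even if the dynamic is required to be symmetric, continuous in the payoffs, and evaluated in strongly polynomial time.

\section{Markets, Stochastic Games and Fixed Points}\label{sec:beyond}

We stated Theorem~\ref{thm:main} for arbitrary payoff fields because other equilibrium problems have the same form.

\subsection{Price Adjustment}
Let $p=1$, so that $X$ is the simplex of prices of $n$ goods. A \emph{smooth economy} is given by a $C^2$ excess demand function $F:X^\circ\to\real^n$ with the usual properties: $x\cdot F(x)=0$, $F$ is bounded below, and $\max_aF_a(x)\to\infty$ as $x$ approaches the boundary. Its equilibria are the zeros of $F$. Scarf \cite{scarf} showed that raising the prices of goods in excess demand need not lead to one.

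\begin{corollary}
There is a rule $\dot x=\Psi(x,F(x),DF(x))$, the same for all smooth economies with $n$ goods, under which prices approach the set of equilibria from almost every starting point. If the equilibria are finite in number, prices converge to one of them from almost every starting point.
\end{corollary}

\begin{proof}
Let $b$ be the barycenter of $X$. Fix a smooth $\chi:\real\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$, and define
\[
u(x)=\chi(b\cdot F(x))\,F(x)+\big(1-\chi(b\cdot F(x))\big)(b-x).
\]
Since $b\cdot F\to\infty$ at the boundary, $u(x)=b-x$ near the boundary. So $u$ extends to a payoff field on $X$.

Every equilibrium $x$ of $u$ satisfies $(b-x)\cdot u(x)\le0$. This fails on the boundary. It also fails if $b\cdot F(x)>1$, because then $x\ne b$ and $(b-x)\cdot u=\chi\,b\cdot F+(1-\chi)|b-x|^2>0$. At all remaining points, which include the zeros of $F$, we have $u=F$ and $r=\max_aF_a$. As $x\cdot F=0$ and $x>0$, this maximum is $0$ exactly when $F=0$. So $u$ and $F$ have the same equilibria.

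The field \eqref{eq:dyn} of $u$ depends only on $x$, $F(x)$ and $DF(x)$, and Theorem~\ref{thm:main}(a) applies. The last sentence holds because the limit set of a trajectory is connected.
\end{proof}

The rule uses the same information as Smale's process \cite{smale}, and Saari and Simon \cite{ss} showed that convergent mechanisms cannot make do with much less. Unlike Smale's process, it need not be started on the boundary.

\subsection{Stochastic Games and Fixed Points}

\begin{corollary}
In every discounted stochastic game with finitely many players, states and actions, the dynamic \eqref{eq:dyn}, applied to the action values, converges from almost every profile of stationary strategies to a Markov perfect equilibrium.
\end{corollary}

\begin{proof}
Treat each pair of a player and a state as one player, omitting pairs with a single action. Let $u_a(x)$ be the discounted payoff from taking action $a$ once at that state, with play otherwise following $x$. If $\gamma<1$ is the discount factor and $P_x$ is the transition matrix under $x$, then $u$ is rational with denominator $\det(I-\gamma P_x)$, which has no zero on $X$. By the one-shot deviation principle, $Z$ is the set of stationary Markov perfect equilibria. Apply Theorem~\ref{thm:main}(b).
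\end{proof}

\begin{corollary}
Let $N:X\to X$ be any $C^2$ map. Almost every trajectory of \eqref{eq:dyn} for the payoff field $u(x)=N(x)-x$ approaches the set of fixed points of $N$.
\end{corollary}

\begin{proof}
An equilibrium satisfies $(y-x)\cdot u(x)\le0$ for all $y\in X$. Taking $y=N(x)$ gives $N(x)=x$. Apply Theorem~\ref{thm:main}(a).
\end{proof}

\section{Discussion}

The long absence of a formula that leads to Nash equilibrium in all games has been read as evidence that none exists \cite{bpp}. Our results show that one does, and that it is a close relative of the replicator dynamic. Biggar, Papadimitriou and Piliouras propose that a game should be understood through the map from initial distributions to limit distributions of a dynamic. For \eqref{eq:dyn} and any initial distribution with a density, that limit distribution exists in every game and is carried by the Nash equilibria.

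Three limitations should be kept in mind. First, the exceptional set is not empty: it contains every pure profile that is not an equilibrium, and it may contain interior points. In this respect the constructions of Wang \cite{wang}, which converge from every starting point, are stronger than ours. Our statements also concern exact trajectories, and we have not analyzed rounding. Second, the dynamic is coupled, and a player's motion need not raise that player's payoff. The results of \cite{hm03} and of Hofbauer and Swinkels \cite[Section 8.6]{hs} indicate that both features are to be expected. Third, our general bounds on time and length are exponential in the number of strategies, and polynomial bounds should not be expected for a \PPAD-complete problem.

The last point suggests a question. For constant $\epsilon$, an $\epsilon$-equilibrium of a bimatrix game can be found in quasi-polynomial time \cite{lmm}. The averaging of Section~\ref{sec:dynamic} makes sense for other homotopies and other distributions of the prior, and Lemma~\ref{lem:occupation} reduces the length of trajectories to a single integral.

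\begin{problem}
Is there a closed-form, almost Nash-convergent dynamic that, for each fixed $\epsilon>0$, reaches regret $\epsilon$ in every bimatrix game with payoffs in $[0,1]$ along a path of quasi-polynomial expected length?
\end{problem}

A second question concerns the witness. A tractable Lyapunov function would place the search for an equilibrium in \CLS\ \cite{bpp}, while a tractable density exists for a \PPAD-complete problem.

\begin{problem}
Which total search problems can be solved by a locally tractable dynamic whose convergence is certified by a locally tractable density?
\end{problem}

\end{document}
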